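\documentclass[a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{prop}[dfn]{Proposition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator*{\Lim}{Lim}

\title{The automorphism groups of simple C*-algebras\\ are not universal Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A Polish group is called universal if it contains a copy of every Polish group. We prove that the automorphism group of the Cuntz algebra $\mathcal{O}_2$ is not universal, and that the same is true for every separable simple C*-algebra. The reason is that a non-trivial continuous action of $\Homeo_+[0,1]$ on a C*-algebra has to move continuum many pairwise incomparable ideals.
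\end{abstract}

\section{Introduction}
The Cuntz algebra $\mathcal{O}_2$ is generated by two isometries whose range projections add up to the unit \cite{C}. By Kirchberg's embedding theorem, it contains every separable exact C*-algebra \cite{KP}. We consider the question whether its automorphism group has the corresponding property, that is, whether every Polish group is isomorphic to a closed subgroup of $\Aut\mathcal{O}_2$. We answer it in the negative.

The question comes from the study of the complexity of classification problems. Farah, Toms and T\"ornquist \cite{FTT} reduce the isomorphism relation of unital simple separable nuclear C*-algebras to an action of $\Aut\mathcal{O}_2$. Sabok \cite{S} shows that this relation is complete among the orbit equivalence relations of Polish group actions. Thus $\Aut\mathcal{O}_2$ has actions as complicated as those of any Polish group, and it was asked whether the group is universal (see the open questions in \cite{S}). As far as we know, this has remained open.

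Earlier results point towards a positive answer. By a theorem of Uspenskij \cite{U1}, the group $\Aut C(Q)\cong\Homeo(Q)$ is universal for the Hilbert cube $Q$, and $C(Q)$ embeds into $\mathcal{O}_2$. Moreover, every action of a second countable locally compact group on a unital separable nuclear C*-algebra extends to an action on a simple nuclear C*-algebra, by the equivariant form \cite{Me, OS} of a construction of Kumjian \cite{Ku}. The input of this construction is a covariant representation, which Haar measure always provides. We show that, for general Polish groups, no other construction can take its place.

Let $\Homeo_+[0,1]$ be the Polish group of increasing homeomorphisms of $[0,1]$.

\begin{thm}\label{MT}
Let $A$ be a separable simple C*-algebra, unital or not. Then every group homomorphism $\Homeo_+[0,1]\to\Aut A$ is trivial. In particular, $\Aut A$ is not a universal Polish group, and this applies to $A=\mathcal{O}_2$.
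\end{thm}

We deduce Theorem \ref{MT} from a statement about arbitrary C*-algebras. Let $\alpha$ be a continuous action of $\Homeo_+[0,1]$ on $A$. For an open interval $I$ with closure in $(0,1)$, let $J_I$ be the closed ideal generated by the elements $\alpha_g(x)-x$, where $x\in A$ and $g$ is the identity outside $I$.

\begin{thm}\label{MT2}
If $\alpha$ is non-trivial, then $J_I\subset J_K$ holds if and only if $I\subset K$.
\end{thm}

Theorem \ref{MT2} holds, more generally, for every Banach algebra whose representations on reflexive Banach spaces separate points (Theorem \ref{main}). It extends Theorem \ref{MT} to C*-algebras of real rank zero, to those with countable primitive ideal space, and to those with linearly ordered ideals. It also shows that the lifting theorems of classification theory cannot be made multiplicative, even for parts of the invariant that involve no K-theory.

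\begin{cor}\label{lift}
\begin{enumerate}
\item There is a unital simple separable nuclear C*-algebra $A$ such that the map from $\Aut A$ to the group of affine homeomorphisms of the trace simplex is surjective and has no homomorphic section.
\item There is a separable nuclear stable $\mathcal{O}_2$-stable C*-algebra $B$ such that the map $\Aut B\to\Homeo(\Prim B)$ is surjective and has no homomorphic section.
\end{enumerate}
\end{cor}

The closest earlier results are two theorems on $\Homeo_+[0,1]$. Pestov \cite{P} proves that it is extremely amenable, and Megrelishvili \cite{M} proves that it has no non-trivial continuous isometric representation on a reflexive Banach space. For continuous actions on unital simple C*-algebras, these two theorems and the GNS construction already give triviality (Remark \ref{short}). We have not seen this observation recorded. For the general case, we construct a mean on $\Homeo_+[0,1]$ with respect to which all bounded left uniformly continuous maps into reflexive spaces are translation invariant in norm. The method is Kalton's technique of iterated weak limits along interlacing tuples \cite{K}. Applied to the orbit maps $g\mapsto\pi(\alpha_g(x))\xi$, the mean produces a left ideal containing $J_I$, and it follows that $J_I$ is small when $I$ is short.

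Section 2 contains the construction of the mean and the basic properties of the ideals $J_I$. In Section 3, we prove the results stated above. We also determine, for amenable Polish groups, which actions on unital separable nuclear C*-algebras embed into an action on $\mathcal{O}_2$.

\section{Preliminaries}
\subsection{Notation and the basic facts about $\Homeo_+[0,1]$}
An ideal means a closed two-sided ideal. For a C*-algebra $A$, the group $\Aut A$ of $*$-automorphisms carries the point-norm topology. It is Polish if $A$ is separable. For a Banach algebra, an automorphism means a bounded bijective algebra homomorphism. An action $\alpha$ of a topological group by automorphisms is called continuous if $g\mapsto\alpha_g(x)$ is norm continuous for every $x$. We write $\mathbb{B}(E)$ for the algebra of bounded operators on a Banach space $E$.

\begin{dfn}
A Banach algebra $A$ has enough reflexive representations if, for every non-zero $a\in A$, there are a reflexive Banach space $E$ and a bounded homomorphism $\pi\colon A\to\mathbb{B}(E)$ with $\pi(a)\neq0$.
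\end{dfn}
Every C*-algebra has this property, and so does every closed subalgebra of $\mathbb{B}(L^p)$ for $1<p<\infty$.

From now on, $G$ denotes $\Homeo_+[0,1]$ with the topology of uniform convergence. For $g\in G$, put $|g|=\sup_t|g(t)-t|$. The sets $\{g\in G\mid |g|\leq\delta\}$, $\delta>0$, form a neighbourhood base at the identity, and we have
\begin{align}\label{metric}
|h^{-1}h'|=\sup_{s\in[0,1]}|h^{-1}(s)-h'^{-1}(s)|,\qquad h,h'\in G.
\end{align}
The group $G$ is a convex set of functions, so it is path connected.

By an \emph{interval} we mean a non-empty open interval whose closure is contained in $(0,1)$. For an interval $I$ of length $|I|$, put
$$G_I=\{g\in G\mid g(t)=t\ \text{for all}\ t\notin I\}.$$
Every $g\in G_I$ satisfies $|g|\leq|I|$. Conjugation by the increasing affine bijection $[0,1]\to\overline{I}$ is an isomorphism $G\cong G_I$ of topological groups. The image of $g\in G$ in $G_{(\varepsilon,1-\varepsilon)}$ tends to $g$ as $\varepsilon\to0$. Hence $\bigcup_IG_I$ is dense in $G$.

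We use the following theorem only to remove continuity assumptions. Note that $G\cong\Homeo_+(\mathbb{R})$.
\begin{thm}[{Rosendal--Solecki \cite{RS}}]\label{auto}
Every group homomorphism from $G$ to a separable topological group is continuous.
\end{thm}

\subsection{Iterated weak limits}
We fix a free ultrafilter $\omega$ on $\mathbb{N}=\{1,2,\dotsc\}$, and write $[\mathbb{N}]^k$ for the set of tuples $m=(m_1,\dotsc,m_k)$ with $m_1<\dotsb<m_k$. For a reflexive Banach space $E$ and a bounded map $F\colon[\mathbb{N}]^k\to E$, we put
$$\Lim_mF(m)=\lim_{m_1\to\omega}\dotsm\lim_{m_k\to\omega}F(m),$$
where all limits are weak limits. They exist because closed balls of $E$ are weakly compact. The map $\Lim$ is linear and satisfies $\|\Lim_mF(m)\|\leq\sup_m\|F(m)\|$. For $E=\mathbb{C}$, it is a character of $\ell^{\infty}([\mathbb{N}]^k)$.

Let $\{1,\dotsc,2k\}=P\sqcup P'$ be a partition into two sets of size $k$. For $n\in[\mathbb{N}]^{2k}$, we write $n_P$ and $n_{P'}$ for the corresponding subtuples, which belong to $[\mathbb{N}]^k$. A limit in a variable that does not occur has no effect, so $\Lim_nF(n_P)=\Lim_mF(m)$.

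\begin{lem}\label{product}
Let $F\colon[\mathbb{N}]^k\to E$ and $\varphi\colon[\mathbb{N}]^k\to E^*$ be bounded. Then we have
$$\Lim_n\,\langle F(n_{P'}),\varphi(n_P)\rangle=\langle\Lim_mF(m),\Lim_m\varphi(m)\rangle.$$
\end{lem}
\begin{proof}
We take the limits in the order $n_{2k},n_{2k-1},\dotsc,n_1$. Each variable occurs in exactly one of the two arguments. The pairing is separately weakly continuous, so at each step the limit passes into that argument while the other one stays fixed. After $2k$ steps we arrive at the right hand side.
\end{proof}

The next lemma is a version, for two maps and an arbitrary partition, of Kalton's concentration argument in \cite{K}.
\begin{lem}\label{kalton}
Let $F,F'\colon[\mathbb{N}]^k\to E$ be bounded, and suppose that $\|F(n_P)-F'(n_{P'})\|\leq\varepsilon$ for every $n\in[\mathbb{N}]^{2k}$. Then we have
$$\Lim_m\|F(m)-F'(m)\|\leq3\varepsilon.$$
\end{lem}
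\begin{proof}
Put $z=\Lim_mF(m)$ and $z'=\Lim_mF'(m)$. Since $z-z'=\Lim_n(F(n_P)-F'(n_{P'}))$, we have $\|z-z'\|\leq\varepsilon$.

For each $m$, choose $\varphi(m)$ in the unit ball of $E^*$ with $\langle F(m)-z',\varphi(m)\rangle=\|F(m)-z'\|$. Then
$$\|F(n_P)-z'\|=\langle F(n_P)-F'(n_{P'}),\varphi(n_P)\rangle+\langle F'(n_{P'})-z',\varphi(n_P)\rangle.$$
The first term has modulus at most $\varepsilon$. By Lemma \ref{product}, the iterated limit of the second term is $0$. Hence $\Lim_m\|F(m)-z'\|\leq\varepsilon$. Exchanging the roles of $(F,P)$ and $(F',P')$, we get $\Lim_m\|F'(m)-z\|\leq\varepsilon$. It remains to apply $\Lim$ to
$$\|F(m)-F'(m)\|\leq\|F(m)-z'\|+\|z'-z\|+\|z-F'(m)\|.$$
\end{proof}

\subsection{A mean on $\Homeo_+[0,1]$}
A map $\Phi$ from a topological group to a Banach space is \emph{left uniformly continuous} if $\sup_h\|\Phi(hv)-\Phi(h)\|\to0$ as $v$ tends to the identity.

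\begin{prop}\label{mean}
There is a character $\mu$ of $\ell^{\infty}(G)$ with the following property. For every reflexive Banach space $E$, every bounded left uniformly continuous map $\Phi\colon G\to E$ and every $g\in G$, we have
$$\mu\bigl(h\mapsto\|\Phi(hg)-\Phi(h)\|\bigr)=0.$$
\end{prop}
\begin{proof}
Put $s_j=1-2^{-j}$ for $j\in\mathbb{N}$. For a given $k$, put $t_i=i/(k+1)$ for $0\leq i\leq k+1$. For $m\in[\mathbb{N}]^k$, let $h_m\in G$ be affine on each $[t_i,t_{i+1}]$ with
$$h_m(t_i)=s_{m_i},\qquad1\leq i\leq k.$$
We define a character of $\ell^\infty(G)$ by
$$\mu(f)=\lim_{k\to\omega}\ \Lim_{m\in[\mathbb{N}]^k}f(h_m).$$

Let $\Phi$, $g$ and $\varepsilon>0$ be given. Choose $\delta>0$ such that $|h^{-1}h'|\leq2\delta$ implies $\|\Phi(h)-\Phi(h')\|\leq\varepsilon$. Put $t'_i=g^{-1}(t_i)$. For all sufficiently large $k$, the partitions $(t_i)_i$ and $(t_i')_i$ of $[0,1]$ both have mesh at most $\delta$. We fix such a $k$.

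List the $2k$ numbers $t_1,\dotsc,t_k,t'_1,\dotsc,t'_k$ in non-decreasing order as $r_1\leq\dotsb\leq r_{2k}$, breaking ties arbitrarily. Let $P$ be the set of positions of the $t_i$, and let $P'$ be the set of positions of the $t_i'$. For $n\in[\mathbb{N}]^{2k}$, put $h=h_{n_P}$ and $h'=h_{n_{P'}}g$. By construction,
$$h^{-1}(s_{n_j})=r_j\quad(j\in P),\qquad h'^{-1}(s_{n_j})=r_j\quad(j\in P').$$
Choose a non-decreasing function $u\colon[0,1]\to[0,1]$ with $u(0)=0$, $u(1)=1$ and $u(s_{n_j})=r_j$ for all $j$. The functions $u$ and $h^{-1}$ both send $h(t_i)$ to $t_i$ for $0\leq i\leq k+1$. Hence both map $[h(t_i),h(t_{i+1})]$ into $[t_i,t_{i+1}]$, and we have $\sup_s|u(s)-h^{-1}(s)|\leq\delta$. The same argument with the points $t_i'$ gives $\sup_s|u(s)-h'^{-1}(s)|\leq\delta$. By (\ref{metric}), we obtain $|h^{-1}h'|\leq2\delta$.

Therefore the maps $F(m)=\Phi(h_m)$ and $F'(m)=\Phi(h_mg)$ satisfy the assumption of Lemma \ref{kalton}, and
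$$\Lim_{m\in[\mathbb{N}]^k}\|\Phi(h_mg)-\Phi(h_m)\|\leq3\varepsilon.$$
This holds for all sufficiently large $k$, and $\varepsilon$ is arbitrary.
\end{proof}

\begin{rem}
Proposition \ref{mean} contains the theorems of Pestov and Megrelishvili. For $E=\mathbb{C}$, it gives an invariant multiplicative mean on the bounded left uniformly continuous functions, which is extreme amenability. For a strongly continuous isometric representation $u$ on $E$ and $\Phi(h)=u_h\xi$, the function in the proposition is the constant $\|u_g\xi-\xi\|$, so $u$ is trivial.
\end{rem}

\subsection{The ideals associated with an action}
Let $\alpha$ be a continuous action of $G$ on a Banach algebra $A$.
\begin{dfn}
For an interval $I$, we denote by $J_I$ the ideal of $A$ generated by
$$D_I=\{\alpha_g(x)-x\mid g\in G_I,\ x\in A\}.$$
\end{dfn}
We have $J_I=0$ if and only if $G_I$ acts trivially. Moreover, $I\subset K$ implies $J_I\subset J_K$.

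\begin{lem}\label{ideal}
\begin{enumerate}
\item Every closed left ideal of $A$ containing $D_I$ contains $J_I$.
\item We have $\alpha_g(J_I)=J_{g(I)}$ for every $g\in G$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The closed left ideal generated by $D_I$ is the closed linear span of $D_I\cup AD_I$. It is also a right ideal, because
$$(\alpha_g(x)-x)y=(\alpha_g(xy)-xy)-\alpha_g(x)(\alpha_g(y)-y).$$

(2) We have $gG_Ig^{-1}=G_{g(I)}$ and $\alpha_g(\alpha_v(x)-x)=\alpha_{gvg^{-1}}(\alpha_g(x))-\alpha_g(x)$. Hence $\alpha_g(D_I)=D_{g(I)}$.
\end{proof}

\begin{lem}\label{bounded}
There are $\delta_0>0$ and $C>0$ such that $\|\alpha_g\|\leq C$ whenever $|g|\leq\delta_0$.
\end{lem}
\begin{proof}
Otherwise there is a sequence $(g_j)$ with $|g_j|\to0$ and $\|\alpha_{g_j}\|\to\infty$. Since $\alpha_{g_j}(x)\to x$ for every $x$, this contradicts the uniform boundedness principle.
\end{proof}

\section{The main result}
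\subsection{The actions of $\Homeo_+[0,1]$}
We first show that a non-zero element cannot belong to $J_I$ for short intervals $I$. We then compare the ideals $J_I$ by moving the intervals.

\begin{lem}\label{small}
Let $A$ be a Banach algebra with enough reflexive representations, and let $\alpha$ be a continuous action of $G$ on $A$. For every non-zero $a\in A$, there is $\delta>0$ such that $a\notin J_I$ for every interval $I$ with $|I|\leq\delta$.
\end{lem}
\begin{proof}
Choose a reflexive space $E$, a bounded homomorphism $\pi\colon A\to\mathbb{B}(E)$ and a unit vector $\xi\in E$ with $c=\|\pi(a)\xi\|>0$. Let $\delta_0$ and $C$ be as in Lemma \ref{bounded}. Choose $0<\delta\leq\delta_0$ such that
\begin{align}\label{lower}
\|\pi(\alpha_h(a))\xi\|\geq c/2\qquad\text{whenever }|h|\leq\delta.
\end{align}
Let $I$ be an interval with $|I|\leq\delta$, so that $|h|\leq\delta$ for every $h\in G_I$. For $x\in A$, define
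$$\Phi_x\colon G_I\ni h\mapsto\pi(\alpha_h(x))\xi\in E.$$
For $h,v\in G_I$ and $x,y\in A$, we have
\begin{align}
\|\Phi_x(h)\|&\leq C\|\pi\|\,\|x\|,\label{e1}\\
\|\Phi_{yx}(h)\|&\leq C\|\pi\|\,\|y\|\,\|\Phi_x(h)\|,\label{e2}\\
\Phi_x(hv)-\Phi_x(h)&=\Phi_{\alpha_v(x)-x}(h).\label{e3}
\end{align}
By (\ref{e1}) and (\ref{e3}), the map $\Phi_x$ is bounded and left uniformly continuous.

Since $G_I\cong G$, Proposition \ref{mean} applies to $G_I$ and gives a character $\mu$ of $\ell^{\infty}(G_I)$. We define a seminorm on $A$ by
$$p(x)=\mu\bigl(h\mapsto\|\Phi_x(h)\|\bigr).$$
By (\ref{e1}) and (\ref{e2}), its kernel is a closed left ideal. By (\ref{e3}) and Proposition \ref{mean}, the kernel contains $D_I$. Hence $p$ vanishes on $J_I$ by Lemma \ref{ideal}. On the other hand, (\ref{lower}) gives $p(a)\geq c/2$. Therefore $a\notin J_I$.
\end{proof}

The following theorem contains Theorem \ref{MT2}.
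\begin{thm}\label{main}
Let $A$ be a Banach algebra with enough reflexive representations, and let $\alpha$ be a non-trivial continuous action of $G$ on $A$. For intervals $I$ and $K$, we have $J_I\subset J_K$ if and only if $I\subset K$. In particular, the ideals $J_{(t,\,t+1/2)}$, $0<t<1/2$, are pairwise incomparable and lie in a single orbit of $G$.
\end{thm}
\begin{proof}
Suppose that $J_I\subset J_K$ and $I\not\subset K$. We show that $\alpha$ is trivial.

Since $K$ is the interior of $\overline{K}$, the open set $I\setminus\overline{K}$ is non-empty. Replacing $I$ by a subinterval, we may assume that $\overline{I}$ and $\overline{K}$ are disjoint. We treat the case where $K$ lies to the right of $I$. The other case is symmetric.

Let $I_1$ be an arbitrary interval, and let $K_1$ be any interval with $\sup I_1<\inf K_1$. The group $G$ acts transitively on the increasing $4$-tuples in $(0,1)$, so there is $g\in G$ with $g(I)=I_1$ and $g(K)=K_1$. By Lemma \ref{ideal}, we have
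$$J_{I_1}=\alpha_g(J_I)\subset\alpha_g(J_K)=J_{K_1}.$$
Since $K_1$ can be taken arbitrarily short, Lemma \ref{small} yields $J_{I_1}=0$. Thus $G_{I_1}$ acts trivially for every interval $I_1$. The union of these subgroups is dense in $G$, and so $\alpha$ is trivial.

The last assertion follows from the first one and Lemma \ref{ideal}, because $G$ acts transitively on the intervals.
\end{proof}

\begin{cor}\label{classes}
Let $A$ be a C*-algebra satisfying one of the following conditions.
\begin{enumerate}
\item $A$ is simple, or more generally, $\Prim A$ is countable.
\item Every ideal of $A$ is generated by its projections. This holds if $A$ has real rank zero.
\item $A$ does not have continuum many pairwise incomparable ideals. This holds if the ideals are linearly ordered.
\end{enumerate}
Then every continuous action of $G$ on $A$ is trivial. If $A$ is separable, then every group homomorphism $G\to\Aut A$ is trivial, and $\Aut A$ is not a universal Polish group.
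\end{cor}
\begin{proof}
Let $\alpha$ be a continuous action. In case (3), Theorem \ref{main} applies directly. In the other two cases, by the same theorem, it is enough to show that every ideal is invariant.

In case (1), let $J$ be a primitive ideal and let $a\in J$. The function
$$G\ni g\mapsto\|\alpha_g(a)+J\|=\|a+\alpha_g^{-1}(J)\|$$
is continuous, takes countably many values, and vanishes at the identity. Since $G$ is connected, it vanishes everywhere. Hence all primitive ideals are invariant, and every ideal is an intersection of primitive ideals.

In case (2), let $e$ be a projection in an ideal $J$. Since $G$ is path connected, $\alpha_g(e)$ is homotopic to $e$. It is therefore Murray--von Neumann equivalent to $e$, and belongs to $J$. Hence $J$ is invariant.

The assertion for separable $A$ follows from Theorem \ref{auto}.
\end{proof}
This proves Theorem \ref{MT}. The same conclusion holds for other large groups.

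\begin{cor}
Let $\Gamma$ be the isometry group of the Urysohn sphere, or the identity component of the homeomorphism group of a closed connected manifold of positive dimension. Then every continuous action of $\Gamma$ on a C*-algebra as in Corollary \ref{classes} is trivial.
\end{cor}
\begin{proof}
The first group is universal and topologically simple \cite{U2}. The second group is simple \cite{F, EK}, and it contains a copy of $G$ acting radially on a coordinate ball. In both cases, the kernel of the action is a closed normal subgroup containing a copy of $G$. Hence the kernel is $\Gamma$.
\end{proof}

\begin{rem}
The $L^p$ Cuntz algebras $\mathcal{O}_d^p$ are simple \cite{Ph}. By Theorem \ref{main}, they admit no non-trivial continuous action of $G$ when $1<p<\infty$.
\end{rem}

\begin{rem}
Simplicity in Theorem \ref{MT} cannot be weakened to primitivity. Let $Q$ be the Hilbert cube, and let $A=C(Q^{\mathbb{Z}})\rtimes\mathbb{Z}$ be the crossed product by the shift. It is unital, separable and nuclear. It is primitive, since a point with dense orbit gives a faithful irreducible representation on $\ell^2(\mathbb{Z})$. The diagonal action of $\Homeo(Q)$ commutes with the shift and gives an embedding of topological groups $\Homeo(Q)\to\Aut A$. Hence $\Aut A$ is universal by \cite{U1}.
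\end{rem}

\subsection{Two lifting problems}
We use the following results from classification theory.

\begin{thm}[{\cite[Theorems 4.5 and 6.2]{JS}}]\label{JS}
For every non-empty metrizable Choquet simplex $\Delta$, there is a unital simple separable nuclear C*-algebra $A$ with $K_0(A)=\mathbb{Z}[1_A]$, $K_1(A)=0$ and trace simplex $\Delta$, such that every affine homeomorphism of $\Delta$ is induced by an automorphism of $A$.
\end{thm}

\begin{thm}[{Kirchberg, see \cite{Ga}}]\label{Kir}
Let $B$ be a separable nuclear stable $\mathcal{O}_2$-stable C*-algebra. Then every homeomorphism of $\Prim B$ is induced by an automorphism of $B$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{lift}]
(1) We apply Theorem \ref{JS} to the simplex of probability measures on $[0,1]$, whose group of affine homeomorphisms is $\Homeo([0,1])$. A homomorphic section of $\Aut A\to\Homeo([0,1])$ would be injective on $G$, which contradicts Theorem \ref{MT}.

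(2) There is a separable nuclear C*-algebra $B_0$ whose ideal lattice is order isomorphic to $[0,1]$ (see \cite{R}). Let $\mathbb{K}$ be the algebra of compact operators on $\ell^2$, and put $B=B_0\otimes\mathcal{O}_2\otimes\mathbb{K}$. It has the same ideal lattice as $B_0$. The homeomorphisms of $\Prim B$ correspond to the order automorphisms of this lattice, so $\Homeo(\Prim B)\cong G$. The map $\Aut B\to G$ is surjective by Theorem \ref{Kir}. It has no homomorphic section by Corollary \ref{classes} (3).
\end{proof}

\begin{rem}
In contrast to Theorem \ref{MT}, known results imply that every Polish group $\Gamma$ is a quotient of a closed subgroup of $\Aut\mathcal{O}_2$. Indeed, Theorem \ref{JS}, applied to the probability measures on $Q$, gives a continuous surjection $\Aut A\to\Homeo(Q)$. The map $\alpha\mapsto\alpha\otimes{\rm id}$ identifies $\Aut A$ with a closed subgroup of $\Aut(A\otimes\mathcal{O}_2)$, and $A\otimes\mathcal{O}_2\cong\mathcal{O}_2$ by \cite{KP}. One then takes the preimage of a copy of $\Gamma$ in $\Homeo(Q)$.
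\end{rem}

\subsection{Equivariant embeddings into $\mathcal{O}_2$}
A topological group $\Gamma$ is amenable if every continuous affine action of $\Gamma$ on a non-empty compact convex subset of a locally convex space has a fixed point. A covariant representation of an action $\beta$ of $\Gamma$ on a C*-algebra $B$ is a pair $(\pi,u)$, where $\pi$ is a $*$-representation of $B$, $u$ is a strongly continuous unitary representation of $\Gamma$ on the same space, and $\pi\circ\beta_g={\rm Ad}\,u_g\circ\pi$.

\begin{thm}\label{embed}
Let $\beta$ be a continuous action of a Polish group $\Gamma$ on a unital separable nuclear C*-algebra $B$. Consider the following conditions.
\begin{enumerate}
\item There is a covariant representation $(\pi,u)$ of $\beta$ with $\pi$ faithful.
\item There is a unital equivariant embedding of $B$ into $\mathcal{O}_2$, for some continuous action of $\Gamma$ on $\mathcal{O}_2$.
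\item There is a unital equivariant embedding of $B$ into some unital simple C*-algebra with a continuous action of $\Gamma$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$. If $\Gamma$ is amenable, the three conditions are equivalent.
\end{thm}
\begin{proof}
For $(1)\Rightarrow(2)$, we follow the construction used for locally compact groups in \cite{Me, OS}. Since $B$ and $\Gamma$ are separable, we may pass to an invariant subspace and assume that $\pi$ is unital and faithful on a separable Hilbert space $H$. Taking an infinite multiple, we may also assume that $\pi(B)$ contains no non-zero compact operator.

Let $\mathcal{T}$ be the Toeplitz--Pimsner algebra of the $B$-correspondence $H\otimes B$ with left action $\pi\otimes1$. It is generated by a unital copy of $B$ and the creation operators $T_\zeta$, $\zeta\in H\otimes B$. It coincides with the Cuntz--Pimsner algebra and is simple by \cite{Ku}, and it is nuclear by \cite[Section 4.6]{BO}. By covariance, the maps $u_g\otimes\beta_g$ and $\beta_g$ are compatible with the inner product and both module actions. The universal property of $\mathcal{T}$ gives an action $\gamma$ with
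$$\gamma_g(b)=\beta_g(b),\qquad\gamma_g(T_{\xi\otimes b})=T_{u_g\xi\otimes\beta_g(b)}.$$
Since $\|T_\zeta\|=\|\zeta\|$, the action is continuous on the generators, and hence on $\mathcal{T}$. As $\mathcal{T}$ is unital, simple, separable and nuclear, we have $\mathcal{T}\otimes\mathcal{O}_2\cong\mathcal{O}_2$ by \cite{KP}. The action $\gamma\otimes{\rm id}$ gives (2).

The implication $(2)\Rightarrow(3)$ is clear. Suppose that $\Gamma$ is amenable and that $(A,\alpha)$ is as in (3). Then $A$ has an invariant state. Let $(\pi,H,\xi)$ be its GNS triple, and put $u_g\pi(x)\xi=\pi(\alpha_g(x))\xi$. The pair $(\pi,u)$ is a covariant representation of $\alpha$, and $\pi$ is faithful because $A$ is simple. Restricting $\pi$ to $B$, we obtain (1).
\end{proof}

\begin{cor}\label{amenable}
An amenable Polish group has a faithful continuous action on $\mathcal{O}_2$ if and only if it has a faithful strongly continuous unitary representation.
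\end{cor}
\begin{proof}
If the action is faithful, then so is the representation $u$ in the last paragraph of the above proof. Conversely, let $u$ be a faithful representation of $\Gamma$. Countably many of the open sets $\{g\mid u_g\xi\neq\xi\}$ cover $\Gamma\setminus\{1\}$, so we may assume that the Hilbert space is separable. The above construction with $B=\mathbb{C}$ gives a faithful action, since $\gamma_g(T_\xi)=T_{u_g\xi}$.
\end{proof}

\begin{rem}\label{short}
The GNS argument in the proof of Theorem \ref{embed} shows that an amenable group without non-trivial unitary representations has only the trivial continuous action on a unital simple C*-algebra. By \cite{P, M}, this applies to $G$, which is the short argument mentioned in the introduction. It also applies to the exotic Banach--Lie groups of Banaszczyk \cite{Ba}. Thus $\Aut\mathcal{O}_2$ does not even contain all abelian Polish groups.
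\end{rem}

\begin{rem}
Theorem \ref{MT} fails if homeomorphisms are replaced by diffeomorphisms. The group of increasing $C^1$-diffeomorphisms of $[0,1]$ is dense in $G$. With the $C^1$-topology, its action on $C[0,1]$ has a covariant representation on $L^2[0,1]$, given by the multiplication operators and
$$u_g\xi=\sqrt{(g^{-1})'}\,(\xi\circ g^{-1}).$$
By Theorem \ref{embed}, this action extends to a continuous action on $\mathcal{O}_2$.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Ba} W. Banaszczyk, On the existence of exotic Banach--Lie groups, Math. Ann. 264 (1983), 485--493.
\bibitem{BO} N. P. Brown and N. Ozawa, C*-algebras and finite-dimensional approximations, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.
\bibitem{C} J. Cuntz, Simple C*-algebras generated by isometries, Comm. Math. Phys. 57 (1977), 173--185.
\bibitem{EK} R. D. Edwards and R. C. Kirby, Deformations of spaces of imbeddings, Ann. of Math. 93 (1971), 63--88.
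\bibitem{FTT} I. Farah, A. S. Toms and A. T\"ornquist, Turbulence, orbit equivalence, and the classification of nuclear C*-algebras, J. Reine Angew. Math. 688 (2014), 101--146.
\bibitem{F} G. M. Fisher, On the group of all homeomorphisms of a manifold, Trans. Amer. Math. Soc. 97 (1960), 193--212.
\bibitem{Ga} J. Gabe, A new proof of Kirchberg's $\mathcal{O}_2$-stable classification, J. Reine Angew. Math. 761 (2020), 247--289.
\bibitem{JS} X. Jiang and H. Su, On a simple unital projectionless C*-algebra, Amer. J. Math. 121 (1999), 359--413.
\bibitem{K} N. J. Kalton, Coarse and uniform embeddings into reflexive spaces, Q. J. Math. 58 (2007), 393--414.
\bibitem{KP} E. Kirchberg and N. C. Phillips, Embedding of exact C*-algebras in the Cuntz algebra $\mathcal{O}_2$, J. Reine Angew. Math. 525 (2000), 17--53.
\bibitem{Ku} A. Kumjian, On certain Cuntz--Pimsner algebras, Pacific J. Math. 217 (2004), 275--289.
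\bibitem{M} M. Megrelishvili, Every semitopological semigroup compactification of the group $H_+[0,1]$ is trivial, Semigroup Forum 63 (2001), 357--370.
\bibitem{Me} R. Meyer, On the classification of group actions on C*-algebras up to equivariant KK-equivalence, Ann. K-Theory 6 (2021), 157--238.
\bibitem{OS} N. Ozawa and Y. Suzuki, On characterizations of amenable C*-dynamical systems and new examples, Selecta Math. 27 (2021), Paper No. 92.
\bibitem{P} V. G. Pestov, On free actions, minimal flows, and a problem by Ellis, Trans. Amer. Math. Soc. 350 (1998), 4149--4165.
\bibitem{Ph} N. C. Phillips, Simplicity of UHF and Cuntz algebras on $L^p$ spaces, arXiv:1309.0115.
\bibitem{R} M. R\o rdam, A purely infinite AH-algebra and an application to AF-embeddability, Israel J. Math. 141 (2004), 61--82.
\bibitem{RS} C. Rosendal and S. Solecki, Automatic continuity of homomorphisms and fixed points on metric compacta, Israel J. Math. 162 (2007), 349--371.
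\bibitem{S} M. Sabok, Completeness of the isomorphism problem for separable C*-algebras, Invent. Math. 204 (2016), 833--868.
\bibitem{U1} V. V. Uspenskij, A universal topological group with a countable base, Funct. Anal. Appl. 20 (1986), 160--161.
\bibitem{U2} V. V. Uspenskij, On subgroups of minimal topological groups, Topology Appl. 155 (2008), 1580--1606.
\end{thebibliography}

\end{document}
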